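\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand\p{\partial}
\newcommand\R{{\mathbb R}}
\newcommand\ff{{\boldsymbol f}}
\newcommand\bg{{\boldsymbol g}}
\newcommand\bh{{\boldsymbol h}}
\newcommand\bc{{\boldsymbol c}}
\newcommand\bu{{\boldsymbol u}}
\newcommand\bv{{\boldsymbol v}}
\newcommand\bx{{\boldsymbol x}}
\newcommand\by{{\boldsymbol y}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\title{Generic path structures are not variational: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Why does a generic path structure in dimension three or higher admit no Lagrangian?
Kruglikov and Matveev proved this fact by prolonging the fundamental system of Douglas and
examining the rank of the resulting algebraic equations.
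We obtain their theorem from a count of parameters along a single path:
the Jacobi equation of a Lagrangian has too few Taylor coefficients to be a general linear system.
The argument is the same in all these dimensions, and it needs neither the fundamental system,
nor a nonvariational example, nor a rank computation.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

\subsection{Definitions and motivations}\label{S11}

A {\it path structure} on a manifold $M$ of dimension $n+1$ assigns smoothly to each point and each
oriented direction at it one unparameterized curve, called a path.
In coordinates $\bx=(x^0,\dots,x^n)$, the paths are the curves satisfying
 \begin{equation}\label{spray}
\bx_{tt}+\bh(\bx,\bx_t)\in\R\cdot\bx_t,
 \end{equation}
where $\bh$ is positively homogeneous of degree two in $\bx_t$.
The structure is {\it projective} if $\bh$ can be chosen quadratic in $\bx_t$.
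Take $x=x^0$ as the parameter and put $\by=(y^1,\dots,y^n)=(x^1,\dots,x^n)$. Then \eqref{spray} becomes
 \begin{equation}\label{ODE}
\ddot\by=\ff(x,\by,\dot\by),
 \end{equation}
where the dot is $\frac{d}{dx}$ and $f^i=\dot y^ih^0-h^i$, evaluated at $\bx_t=(1,\dot\by)$.
The variables $z=(x,\by,\dot\by)\in\R^{2n+1}$ are local coordinates on the bundle $STM$ of oriented directions.
All functions in this note are smooth.

Let $U$ be an open set in such a chart, however small. We call \eqref{ODE} {\it variational on $U$}
if there is a function $L(x,\by,\dot\by)$ on $U$ such that all solutions of \eqref{ODE} in $U$ satisfy
the Euler-Lagrange equations
 \begin{equation}\label{EL}
\frac{d}{dx}\frac{\p L}{\p\dot y^i}=\frac{\p L}{\p y^i},\qquad 1\le i\le n,
 \end{equation}
and the Hessian $\phi=\bigl(\frac{\p^2L}{\p\dot y^i\p\dot y^j}\bigr)$ is invertible on a dense subset of $U$.
This includes the usual case, where $\phi$ is invertible everywhere. It also includes every $L$
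whose extremals are exactly the solutions of \eqref{ODE}.\footnote{If all solutions are extremals,
then \eqref{EL} reads $\phi\,(\ddot\by-\ff)=0$. Suppose $\det\phi$ vanishes on a nonempty open set.
On a smaller one $\phi$ has constant rank, so its kernel has a nowhere zero section $\bv(z)$.
The solutions of $\ddot\by=\ff+\bv$ are then extremals that do not solve \eqref{ODE}.}

Deciding whether such an $L$ exists is the inverse problem of the calculus of variations, which goes back to
H.~Helmholtz \cite{H}. For $n=1$ it always has a local solution, see G.~Darboux \cite{Dar}.
For $n=2$ J.~Douglas \cite{D} found systems for which it has none.
B.~Kruglikov and V.~Matveev \cite{KM} proved that nonexistence is generic for every $n\ge2$.
Our aim is a simpler proof of their theorem.

\subsection{Results}\label{S12}

Along a solution $\by(x)$ of \eqref{ODE} consider the $n\times n$ matrices
 \begin{equation}\label{PQ}
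P(x)=\Bigl(\frac{\p f^i}{\p\dot y^j}\Bigr),\qquad Q(x)=\Bigl(\frac{\p f^i}{\p y^j}\Bigr),
 \end{equation}
which are the coefficients of the linearized system. We use only one property of Lagrangians,
the classical self-adjointness of the Jacobi equation, in the following form.

 \begin{proposition}\label{Prop}
Suppose \eqref{ODE} is variational on $U$, with Hessian $\phi$. Then along each solution in $U$ there are
a skew-symmetric matrix $K(x)$ and a symmetric matrix $S(x)$ such that
 \begin{equation}\label{key}
\phi P=-\dot\phi-2K,\qquad \phi\,Q=-\dot K-S.
 \end{equation}
 \end{proposition}

Thus the $2n^2$ entries of $P,Q$ are expressed through $n^2+\frac12n(n+1)$ functions of one variable,
and the second number is smaller as soon as $n\ge2$. The proof of the theorem consists in making this
comparison for Taylor coefficients.

Let $J^\ell=J^\ell(\R^{2n+1},\R^n)$ be the affine space whose coordinates are $z$ and the partial derivatives
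of $\ff$ of orders $0,\dots,\ell$, and let $j^\ell\ff(z)\in J^\ell$ be the jet of $\ff$ at $z$.

 \begin{theorem}\label{Thm}
Let $\ell\ge3$ if $n>2$, and $\ell\ge4$ if $n=2$. There is a polynomial $\Phi$ on $J^\ell$,
not identically zero on any fiber of $J^\ell\to J^0$, such that $\Phi(j^\ell\ff)\equiv0$ on $U$
whenever \eqref{ODE} is variational on $U$.

Hence $\mathcal U=\{\Phi\neq0\}\subset J^\ell$ is Zariski open, it is open and dense in the standard topology,
and no system with $j^\ell\ff(U)\cap\mathcal U\neq\emptyset$ is variational on $U$.
 \end{theorem}

The main theorem of \cite{KM} is the case $\ell=4$ for $n>2$ and $\ell=5$ for $n=2$.
Its two corollaries on generic structures follow as well.

 \begin{cor}\label{Cor}
Let $n,\ell$ be as above. The space of path structures on $M$ with the $C^\ell$ topology has an open dense
subset consisting of nonvariational structures. The same holds for the space of projective structures.
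The structures in these subsets come from no Finsler or pseudo-Riemannian metric.
 \end{cor}

Let us compare the two proofs. The one in \cite{KM} starts from the fundamental PDE system for $\phi$ due to
D.~Davis \cite{Dav} and Douglas \cite{D}; see also M.~Henneaux \cite{Hen} and W.~Sarlet \cite{Sar}.
This system is prolonged, once for $n>2$ and twice for $n=2$, to get linear algebraic equations on $\phi$.
One then has to produce a system \eqref{ODE} for which these equations have maximal rank, and to check that rank.
All these steps are replaced here by inequality \eqref{count} below.
We claim no novelty for the lower value of $\ell$: the algebraic equations in \cite{KM} also involve one derivative
of $\ff$ fewer than is stated there.

Both our ingredients are old. Self-adjointness of the linearized equations underlies the Helmholtz conditions
and the work of Davis, and the inverse problem for linear systems was studied by
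W.~Sarlet, E.~Engels and L.~Bahar \cite{SEB}.
Comparing dimensions of jet spaces is a standard way to find obstructions. It was applied to projective
metrizability by R.~Bryant, M.~Dunajski and M.~Eastwood \cite[\S4]{BDE}, and to Hessian metrics by
S.~Amari and J.~Armstrong \cite[\S2]{AA}.
What appears to be new is to count only after linearizing along one path.
We explain in \S\ref{S33} why this matters.

\section{Proof of Proposition \ref{Prop}}\label{S2}

Include the given solution in a family $\by_\varepsilon(x)$ of solutions, and put
$\bu=\p_\varepsilon\by_\varepsilon|_{\varepsilon=0}$. Each $\by_\varepsilon$ satisfies both \eqref{ODE} and \eqref{EL}.
Differentiating these equations in $\varepsilon$ gives
 $$
\ddot\bu=P\dot\bu+Q\bu,\qquad \frac{d}{dx}\bigl(\phi\,\dot\bu+B\bu\bigr)=B^\top\dot\bu+C\bu,
 $$
where $B_{ij}=\frac{\p^2L}{\p\dot y^i\p y^j}$ and $C_{ij}=\frac{\p^2L}{\p y^i\p y^j}$ are evaluated along the solution.
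Substitute the first equation into the second:
 $$
(\phi P+\dot\phi+B-B^\top)\,\dot\bu+(\phi\,Q+\dot B-C)\,\bu=0.
 $$
At any given $x$ the vectors $\bu,\dot\bu$ can be prescribed freely, by choosing the initial data of
$\by_\varepsilon$ there. So both brackets vanish. This is \eqref{key} with
$K=\frac12(B-B^\top)$ and $S=\frac12(\dot B+\dot B^\top)-C$. \qed

\section{Proof of Theorem \ref{Thm}}\label{S3}

\subsection{The count}\label{S31}

Given a point $z=(x_0,\by_0,\dot\by_0)$, take the solution of \eqref{ODE} with these initial data
and the matrices \eqref{PQ} along it. Put
 $$
\tau=\bigl(P^{(k)}(x_0),\,Q^{(k)}(x_0)\bigr)_{0\le k<\ell}\in\R^N,\qquad N=2n^2\ell.
 $$
Differentiation along solutions is the operator $\p_x+\dot y^j\p_{y^j}+f^j\p_{\dot y^j}$.
Therefore $\tau=T(j^\ell\ff(z))$ for a polynomial map $T:J^\ell\to\R^N$.
This map sends every fiber of $J^\ell\to J^0$ onto $\R^N$, because in a linear system
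 \begin{equation}\label{lin}
\ddot\by=P(x)\dot\by+Q(x)\by+\bc
 \end{equation}
the matrices $P(x),Q(x)$ are arbitrary, and the constant $\bc$ adjusts the value of the right-hand side at $z$.

Now let \eqref{ODE} be variational on $U$, and let $\phi$ be invertible at $z\in U$. By \eqref{key}, near $x_0$ we have
 $$
P=-\phi^{-1}(\dot\phi+2K),\qquad Q=-\phi^{-1}(\dot K+S).
 $$
Differentiating up to $\ell-1$ times gives $\tau=R(w)$. Here $w$ lists the independent entries of
 $$
\phi^{(k)}(x_0),\ K^{(k)}(x_0)\quad(0\le k\le\ell),\qquad S^{(k)}(x_0)\quad(0\le k<\ell),
 $$
and $R$ is a rational map, depending only on $n$ and $\ell$, whose denominators are powers of $\det\phi(x_0)$.
A symmetric and a skew-symmetric matrix together have $n^2$ independent entries, so $w$ has
$m=n^2(\ell+1)+\frac12n(n+1)\ell$ components. The assumption on $\ell$ says exactly that
 \begin{equation}\label{count}
N-m=\tfrac n2\bigl((n-1)\ell-2n\bigr)\ge0.
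 \end{equation}

Multiplying $\phi,K,S$ by a common nonzero constant does not change $P,Q$. So the $N$ components of $R$ are
rational functions of the $m-1<N$ ratios $w_2/w_1,\dots,w_m/w_1$, and hence are algebraically dependent.
In other words, there is a nonzero real polynomial $F$ on $\R^N$, depending only on $n$ and $\ell$, such that
$F(R(w))=0$ wherever $R$ is defined.

Put $\Phi=F\circ T$. Since $T$ maps each fiber of $J^\ell\to J^0$ onto $\R^N$, this polynomial vanishes identically
on none of them. For a system variational on $U$ we have $\Phi(j^\ell\ff(z))=F(R(w))=0$ at each $z\in U$
where $\phi$ is invertible, and by continuity on all of $U$. \qed

\subsection{Proof of Corollary \ref{Cor}}\label{S32}

Fix a chart and a point $z=(x_0,\by_0,\dot\by_0)$. The condition $\Phi(j^\ell\ff(z))\ne0$ is open in the $C^\ell$ topology.
If it holds, then $\Phi(j^\ell\ff)\neq0$ on a neighborhood of $z$, and by Theorem~\ref{Thm} the structure is not
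variational on any nonempty open subset of that neighborhood. This also excludes Finsler and pseudo-Riemannian metrics,
since their length element is a Lagrangian with invertible Hessian $\phi$ on the open dense set of non-null directions.

To see that the condition is dense, choose a linear system \eqref{lin} whose right-hand side $\bg$ satisfies
$\Phi(j^\ell\bg(z))\neq0$. It is the projective structure \eqref{spray} with $\tilde h^0=0$ and
$\tilde h^i=-(x^0_t)^2g^i(x,\by,\by_t/x^0_t)$. Let $\chi(\bx)$ have compact support in the chart and equal $1$ near $(x_0,\by_0)$.
Deform a given structure $\bh$ to
 $$
\bh_s=\bh+s\chi\,(\tilde\bh-\bh).
 $$
This is a path structure on $M$, it is projective if $\bh$ is, and it tends to $\bh$ as $s\to0$.
Near $z$ its right-hand side is $\ff_s=(1-s)\ff+s\bg$. So $\Phi(j^\ell\ff_s(z))$ is a polynomial in $s$.
It is nonzero at $s=1$, hence at all small $s\ne0$. \qed

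\subsection{Other approaches}\label{S33}

One could try to count without linearizing, since the $(\ell+2)$-jet of $L$ at a point determines the $\ell$-jet of $\ff$ there.
The dimensions of these two jet spaces have the ratio
 $$
\binom{2n+\ell+3}{\ell+2}\Big/\ n\binom{2n+\ell+1}{\ell}=\frac{(2n+\ell+2)(2n+\ell+3)}{n(\ell+1)(\ell+2)}.
 $$
For fixed $\ell$ it tends to infinity with $n$, so this comparison gives no order $\ell$ that works in all dimensions.
Linearization replaces functions of $2n+1$ variables by functions of one variable, and this makes the order bounded.

The count does not name a particular nonvariational system, but Proposition~\ref{Prop} readily gives one,
by a diagonalization similar to that in \cite[\S4.1]{KM}. Take
 $$
\ddot y^1=y^1+x\,y^2,\qquad \ddot y^k=k\,y^k\quad(2\le k\le n).
 $$
Here $P=0$, so the symmetric and skew-symmetric parts of the first equation in \eqref{key} give $\dot\phi=K=0$.
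By the second equation, $\phi\,Q(x)$ is symmetric for all $x$ in an interval, where
$Q(x)=\operatorname{diag}(1,\dots,n)+xE_{12}$ and $E_{12}$ is the matrix unit.
The constant term forces $\phi$ to be diagonal, and then the linear term gives $\phi_{11}=0$.
So $\phi$ is nowhere invertible.

\section{Conclusion}

For $n\ge2$ the obstruction to a Lagrangian is already visible in a few Taylor coefficients of the linearization
along one path, and its existence follows from their number alone. The same count shows where the threshold
in dimension comes from. The pair $P,Q$ has $\frac12n(n-1)$ more independent entries than the triple $\phi,K,S$.
This excess vanishes precisely for $n=1$, where every equation \eqref{ODE} is locally variational.

\end{document}
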